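\documentclass[10pt]{article}
\usepackage[left=1.2in, right=1.2in, top=1in, bottom=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Err}{Err}

\title{Learning in Strategic Queuing with Finite Buffers:\\ From Regret to Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study queues that use bandit algorithms to choose among servers with finite buffers, and that resend every rejected packet.
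Earlier work finds the worst-case capacity such learners need when every queue can reach every server and each buffer holds one packet.
We determine what the learners actually do, for every bipartite topology and every buffer size, when capacity is spread over many slow servers.

We prove that learners with small regret and slowly changing mixed strategies, such as EXP3, drive the system to the Wardrop equilibrium of a static congestion game, in time average and up to an arbitrarily small error.
This gives an exact threshold for each queue: if regret is small on every long period, the queue is stable when its arrival rate is below its equilibrium acceptance probability, and it grows linearly when the rate is above.
With buffers of size $k$ and arrival rates at most $\lambda_{\max}$, the tight overprovisioning factor over all topologies is $1/b$, where $b$ is the other root in $(0,1)$ of $b^k(1-b)=\lambda_{\max}^k(1-\lambda_{\max})$.
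The factor is $1/(1-\lambda_{\max})$ for $k=1$, and it approaches $1$ \emph{exponentially fast} in $k$.
A regret bound alone cannot give this: on incomplete topologies, $n$ no-regret queues may need a factor $\Omega(\sqrt n)$.

We then let queues choose entire routes through a network, with each packet querying $d$ random single-packet servers at each hop.
Here the same characterization holds for all no-regret learners, and logarithmically many queries bring the required overprovisioning down to $1+\varepsilon$ in any multicommodity network.
\end{abstract}

\section{Introduction}

In this paper, we ask where a network of learning routers ends up.
Each router holds a queue of packets, offers one packet per step to a server of its choice, and learns only whether the packet was accepted.
Accepted packets take up buffer space and rejected packets are offered again, so each round changes the game played in later rounds.
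The operator of such a system needs to know which queues will stay bounded, and how much \emph{overprovisioning} keeps all of them bounded.

\citet{GT} introduced this question for servers without buffers, and \citet{Abel} added a single-packet buffer to each server.
For that model, \citet{PT} proved that the tight factor for no-regret learners is $1/(1-\lambda_{\max})$, provided that every queue can use every server.
They ask how the factor scales with the buffer size, how it depends on the topology, and what happens when queues choose paths or query servers before sending.
Their simulations, like those of \citet{Abel}, also suggest something that no regret bound explains: EXP3 appears to converge.

We address these questions through one principle, that \emph{learning finds a static equilibrium}.
The difficulty is that the demand in this game is not fixed.
A queue that is rejected more often also sends more often, which raises the rejections of the others, and its backlog carries this effect over long times.
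We show that a weighted sum of the queue lengths accounts exactly for this feedback.

\subsection{Our Results}

We call a learner \emph{gradual} if it has small regret and its mixed strategy moves little per step.
EXP3 with a small exploration rate is gradual.

\paragraph{A Single Queue (Section~\ref{sec:single}).}
For one backlogged queue and arbitrary service rates, every gradual learner converges in time average to the normalized-odds distribution of \citet{PT} (Theorem~\ref{thm:single}).
This proves the behavior seen in their experiments.

\paragraph{Arbitrary Topologies and Buffer Sizes (Section~\ref{sec:main}).}
Our main result (Theorem~\ref{thm:main}) is that gradual learners bring the acceptance probabilities and throughputs arbitrarily close to those of a Wardrop equilibrium, which solves a convex program.
The equilibrium gives each queue $i$ an acceptance probability $\sigma_i$, and this is its stability threshold, even when other queues are overloaded.
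The tight overprovisioning factor follows (Corollary~\ref{cor:factor}).
It equals $1+(1-\lambda_{\max})\lambda_{\max}^k(1+o(1))$ as $k\to\infty$, and for $\lambda_{\max}=1/2$ it takes these values:
\begin{center}
\begin{tabular}{c|cccccc}
buffer size $k$ & 1 & 2 & 3 & 4 & 5 & 8\\ \hline
factor & 2 & 1.236 & 1.087 & 1.038 & 1.017 & 1.002
\end{tabular}
\end{center}
Without gradualness, no constant factor suffices on general topologies (Theorem~\ref{thm:lower}).

\paragraph{Routes and Queries (Section~\ref{sec:routes}).}
When queues choose routes and packets are spread at random within each hop, the characterization holds for all no-regret learners (Theorem~\ref{thm:routes}).
With $d$ queries and one-hop routes, the tight factor is $(1-\lambda_{\max})^{-1/d}$.

\medskip
Our multi-queue results fix the network and divide each of its capacities among a large number $K$ of servers.
The tight examples of \citet{Abel} and \citet{PT} also lie in this regime.
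Each theorem holds for every sufficiently large finite $K$ and over an infinite horizon, but we do not give an explicit bound on $K$.

\subsection{Related Work}

\paragraph{Strategic and Decentralized Learning in Queuing Systems.}
The closest works are \citet{Abel} and \citet{PT}, whose model and period-by-period drift argument we build on.
In the bufferless model, \citet{FHL} treat general bipartite graphs using timestamps, and acyclic networks using utilities and priorities based on queue lengths.
\citet{SBP} and \citet{FLW} design cooperative algorithms that need no extra capacity.
We keep the acceptance utility, allow any priority rule, and analyze existing algorithms.

\paragraph{Routing and Loss Networks.}
\citet{BEL} show that no-regret play approaches Wardrop equilibrium in routing games with fixed demands and no state.
Learning rules that adapt to blocking go back to \citet{NWM}; see also \citet{HMM}.
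These works have no backlog of packets waiting to be resent.
Our convex program combines the potential of \citet{BMW} with an entropy term of the kind that \citet{Kelly} uses for loss networks.
Mean-field limits with retrials and with $d$ queries, without learning, are studied by \citet{CJPB}.

\paragraph{Fluid Models.}
We use fluid limits in the manner of \citet{Kurtz} and \citet{Dai}.
Entropy functions for queuing networks appear in \citet{Bramson} and \citet{Mas}, and weighting queues by a marginal utility is an idea of \citet{BM}.
Order-preserving systems that conserve mass are nonexpansive in $L^1$ \citep{CT}, and we prove a weighted form of this fact.
The main new ingredient is Lemma~\ref{lem:entropy}, which links such an entropy to regret.

\section{Preliminaries}

\subsection{Strategic Queuing Systems}\label{sec:model}

A \emph{network} has $n$ queues with arrival rates $\lambda_i\in(0,1)$, and $m$ \emph{pools} with capacities $c_j>0$.
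Queue $i$ has access to a nonempty set $N(i)\subseteq[m]$ of pools.
At \emph{granularity} $K>\max_jc_j$, pool $j$ consists of $K$ servers with service rate $c_j/K$.
Each server holds at most $k$ packets, and it is \emph{open} if it holds fewer than $k$ at the start of the step.
The actions of queue $i$ are the individual servers in its pools.
It need not know which servers share a pool.

The system starts empty.
In each step, queue $i$ first receives a packet with probability $\lambda_i$.
Every nonempty queue then sends a packet to a server.
An open server accepts one of the packets sent to it, under an arbitrary priority rule, and all other packets stay in their queues.
Finally, each nonempty server completes a packet with probability equal to its rate.
All arrival and service coins are independent.
For $k=1$ and $N(i)=[m]$, this is the model of \citet{Abel}.

Let $Q_i(t)$ be the length of queue $i$.
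The queue is \emph{stable} if $\sup_t\E Q_i(t)<\infty$, and it \emph{grows linearly} if $\liminf_t\E Q_i(t)/t>0$.
A network has \emph{overprovisioning factor} $\Gamma$ if $\Gamma\sum_{i\in I}\lambda_i<\sum_{j\in N(I)}c_j$ for every nonempty set $I$ of queues, where $N(I)=\bigcup_{i\in I}N(i)$.

\subsection{No-Regret Learning}

A learner holds a distribution $p_t$ over its actions, determined by the history before step $t$.
If its queue is nonempty, it draws $s_t$ from $p_t$, independently of the other randomness in the step.
Let $u_t(s)\in\{0,1\}$ indicate whether its packet would be accepted under action $s$, with everything else in the step held fixed.
All utilities are $0$ when the queue is empty.
The \emph{regret} and the \emph{movement} over a period are
\[\Reg(s)=\sum_t\big(u_t(s)-u_t(s_t)\big),\qquad \Mov=\sum_t\|p_{t+1}-p_t\|_1.\]

\begin{definition}
A learner has \emph{regret rate} $\eta$ if, over the first $T$ steps, $\E\Reg(s)\le\eta T$ for all $s$ and all large $T$.
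It is \emph{$\eta$-gradual} if also $\E\Mov\le\eta T$ for all large $T$.
Either property holds \emph{uniformly} if, for some $T_0$, its bounds hold on every period of length $T\ge T_0$, conditional on any earlier history.
\end{definition}

The high-probability condition under which \citet{PT} prove stability implies a uniform regret rate $\eta$ for every $\eta>0$.

\begin{remark}\label{rem:exp3}
EXP3 with $M\ge2$ actions and parameter $\gamma$ plays $p=(1-\gamma)v+\gamma/M$, where $v$ is its normalized weight vector.
On acceptance it multiplies the weight of the chosen action $s$ by $e^{y}$, where $y=\gamma/(Mp(s))\le1$.
One step therefore moves $p$ by at most $2(1-\gamma)v(s)(e^y-1)\le4\gamma/M$.
Its expected regret against each action is at most $(e-1)\gamma T+M\log M/\gamma$ \citep[Theorem~3.1]{ACFS}.
The proof of that bound takes expectations in a pathwise inequality, so it also covers utilities that depend on the past.
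Hence EXP3 is $O(\gamma)$-gradual.
If it is restarted every $\lceil M\log M/\gamma^2\rceil$ steps, it is uniformly $O(\gamma)$-gradual.
\end{remark}

Movement enters our proofs only through the next lemma.
Given a window of steps, the \emph{frozen} system starts from the same state, but each queue keeps its initial distribution throughout the window.

\begin{lemma}\label{lem:freeze}
Let $Z$ be a function of the trajectory in a window of $W$ steps, with $|Z|\le Z_0$.
Given the earlier history, its expectations in the real and frozen systems differ by at most $2Z_0W\sum_i\E\Mov_i$.
\end{lemma}
\begin{proof}
Use the same coins and priority decisions in both systems, and couple each action draw maximally.
In each step, the draws of queue $i$ disagree with probability at most $\E\Mov_i$.
Take a union bound.
\end{proof}

\subsection{Wardrop Equilibrium}

Consider a birth--death chain on $\{0,\dots,k\}$ whose birth rate is $r$ times its death rate.
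In stationarity it is open with probability $A(r)$ and busy with probability $B(r)$, where
\[A(r)=1-\frac{r^k}{1+r+\dots+r^k},\qquad B(r)=rA(r)=1-\frac1{1+r+\dots+r^k}.\]
The \emph{acceptance curve} $a_k=A\circ B^{-1}$ gives the first probability as a function of the second.
It decreases continuously and strictly from $a_k(0)=1$ to $a_k(1)=0$.
Since $A(r)=B(1/r)$, it is its own inverse.
The values $b$ and $a=a_k(b)$ satisfy
\begin{equation}\label{eq:conj}
a^k(1-a)=b^k(1-b).
\end{equation}
In particular, $a_1(b)=1-b$ and $\log a_k$ is integrable.
We also note that $A(r)\ge1/(1+r)$.

For use in Section~\ref{sec:routes}, we define equilibrium more generally.
Let $a$ be any continuous, strictly decreasing curve with $a(0)=1$, $a(1)=0$ and $\log a$ integrable.
Give each queue a nonempty collection of \emph{routes}, each a nonempty set of pools.
Until Section~\ref{sec:routes}, we take $a=a_k$, and the routes of queue $i$ are the single pools in $N(i)$.
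A flow $(f_{iR})\ge0$ has throughputs $x_i=\sum_Rf_{iR}$ and busy fractions $b_j=c_j^{-1}\sum_{i,R\ni j}f_{iR}$.

\begin{definition}
Let $f^*$ be a flow with all $b^*_j<1$.
Put $a^*_j=a(b^*_j)$ and $a^*_R=\prod_{j\in R}a^*_j$, and let $\sigma_i$ be the largest $a^*_R$ over the routes of queue $i$.
Then $f^*$ is an \emph{equilibrium} if every queue uses only routes with $a^*_R=\sigma_i$, and $x^*_i=\min(\lambda_i,\sigma_i)$.
\end{definition}

\begin{lemma}\label{lem:eq}
The equilibria are the minimizers of
\[\Psi(f)=\sum_jc_j\int_0^{b_j}\log\frac1{a(v)}\,dv+\sum_i(x_i\log x_i-x_i)\]
subject to $x_i\le\lambda_i$ and $b_j\le1$.
They exist, and they all have the same $x^*$, $b^*$ and $\sigma$.
\end{lemma}
\begin{proof}
A minimizer exists by compactness.
It has all $b_j<1$, and then all $x_i>0$, since otherwise some feasible direction has slope $-\infty$.
At such points $\partial\Psi/\partial f_{iR}=\log\big(x_i/\prod_{j\in R}a(b_j)\big)$, so the optimality conditions are the equilibrium conditions.
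Finally, $\Psi$ is strictly convex in $(b,x)$.
\end{proof}

Fix an equilibrium, and define
\[q_{iR}=f^*_{iR}/x^*_i,\qquad w_i=\log(\sigma_i/x^*_i)\ge0.\]
Then $w_i>0$ exactly when $\lambda_i<\sigma_i$, and in that case $x_i^*=\lambda_i$.

\section{A Single Backlogged Queue}\label{sec:single}

We start with the geometric recharging bandits of \citet{PT}, where the argument is short and needs no large pools.
One queue always has a packet, and it faces single-packet servers with arbitrary rates $\mu_s\in(0,1)$.
Write $\rho_s=\mu_s/(1-\mu_s)$ and $\rho=\sum_s\rho_s$.
The normalized-odds distribution is $\pi(s)=\rho_s/\rho$, and the Hamacher sum is $a^*=\rho/(1+\rho)$.

\begin{theorem}\label{thm:single}
Let $\eta\in(0,1)$ and $T\ge1/\eta$.
Suppose that over $T$ steps, the expected movement and the expected regret against each server are at most $\eta T$.
Then $\frac1T\sum_t\E\|p_t-\pi\|_1=O(\eta^{1/6})$, and the expected average utility is $a^*\pm O(\eta^{1/6})$.
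The constants depend only on the rates.
\end{theorem}
\begin{proof}
Under a frozen strategy $p$, server $s$ is a two-state chain with stationary open probability $a_s=\rho_s/(\rho_s+p(s))$.
In $W$ steps, its expected number of open steps is within $1/\mu_s$ of $Wa_s$.
We have $a_s-a^*=a^*(\pi(s)-p(s))/(\rho_s+p(s))$.
So the stationary utility is within $\|\pi-p\|_1$ of $a^*$, and by Cauchy--Schwarz the stationary regret against $\pi$ is
\[\sum_s(\pi(s)-p(s))a_s=a^*\sum_s\frac{(\pi(s)-p(s))^2}{\rho_s+p(s)}\ge\frac{a^*}{1+\rho}\|\pi-p\|_1^2.\]
Split the horizon into windows of length $W=\lceil\eta^{-1/3}\rceil$ and apply Lemma~\ref{lem:freeze} to each.
The average of $\E\|\pi-p\|_1^2$ over the starts of the windows is $O(\eta+1/W+W^2\eta+W/T)=O(\eta^{1/3})$.
The average distance of $p_t$ from the strategy at the start of its window is $O(W\eta)$.
The first claim follows, and Lemma~\ref{lem:freeze} applied to the utility gives the second.
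\end{proof}

By Remark~\ref{rem:exp3}, the theorem covers EXP3 with $\gamma=T^{-1/2}$, as simulated by \citet{PT}.

\section{Stability of Queuing Systems}\label{sec:main}

We now turn to many queues.
Let $O_j(t)$ be the fraction of open servers in pool $j$.
For a period of $T$ steps, let $P_i$ be the number of packets accepted from queue $i$.
We measure the distance from equilibrium by
\[\Err=\sum_t\sum_j|O_j(t)-a^*_j|+\sum_i|P_i-x^*_iT|.\]

\begin{theorem}\label{thm:main}
Fix a network, a buffer size $k$ and $\varepsilon>0$.
There is $K_0$ such that for every $K\ge K_0$ there is $\eta>0$ with the following property.
If all queues use $\eta$-gradual learners, then under any priority rule:
\begin{enumerate}
\item[(a)] over the first $T$ steps, $\limsup_{T\to\infty}\E(\Err)/T\le\varepsilon$;
\item[(b)] every queue with $\lambda_i>\sigma_i$ grows linearly;
\item[(c)] if the learners are uniformly $\eta$-gradual, every queue with $\lambda_i<\sigma_i$ is stable.
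\end{enumerate}
\end{theorem}

For (c) we use the following special case of a theorem of \citet{PR}.

\begin{theorem}[\citet{PR}]\label{thm:PR}
Let $X_0=0,X_1,\dots$ be a nonnegative adapted process with uniformly bounded increments.
Suppose there are $\beta,\delta>0$ such that $\E(X_{t+1}-X_t\mid\mathcal F_t)\le-\delta$ whenever $X_t\ge\beta$.
Then $\sup_t\E X_t<\infty$.
\end{theorem}

Our potential is $\Phi=\sum_iw_iQ_i$.
For a period of $T$ steps, define
\begin{equation}\label{eq:S}
G_i=\sum_{t:\ i\text{ sends}}\ \sum_Rq_{iR}\prod_{j\in R}O_j(t),\qquad
S=\sum_i\big(G_i-P_i-w_i(\lambda_iT-P_i)\big).
\end{equation}
Up to collisions, $G_i$ is what queue $i$ would earn in hindsight from its equilibrium strategy.
So in expectation, $S$ is roughly the total regret minus the increase in $\Phi$.

\begin{proof}[Proof Sketch of Theorem~\ref{thm:main}]
We show that $\Err\le\varepsilon T+CS$ in expectation, for a constant $C$.
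With small regret, this says that time spent away from equilibrium is paid for by a decrease in $\Phi$.
Since $\Phi\ge0$, such time is rare, which gives (a) and (b).
A long queue with $\lambda_i<\sigma_i$ and small regret keeps the system away from equilibrium, since at equilibrium it could send faster than its throughput $\lambda_i$.
So $\Phi$ decreases while that queue is long, which gives (c).

We prove the inequality first for stationary states of a fluid model with fixed strategies.
A contraction argument extends it to all fluid solutions, and a limit in $K$ extends it to the frozen system.
Lemma~\ref{lem:freeze} then transfers it to the learners.
\end{proof}

\subsection{An Entropy Inequality}

The next lemma concerns one queue, which sends in a fraction $\alpha$ of the steps.
It compares a logarithmic cost, which is additive over pools, with regret, which is not.
Let $\psi_i(x)=x\log(x/x^*_i)-x+x^*_i$.
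This function is positive except at $x=x_i^*$.

\begin{lemma}\label{lem:entropy}
Consider a space of options, each with a current acceptance probability $a\in(0,1]$ and a reference probability $a^*\in(0,1]$.
Let $p$ be a measure of mass at most $1$ under which $a^*\le\sigma_i$.
Let $q$ be a probability measure under which $a^*=\sigma_i$.
For $\alpha\in(0,1]$, put $x=\alpha\int a\,dp$ and $g=\int a\,dq$.
If $\alpha=1$ or $x=\lambda_i$, then
\[\alpha\int a\log\frac{a^*}a\,dp-x^*_i\int\log\frac{a^*}a\,dq+\psi_i(x)\ \le\ \alpha g-x-w_i(\lambda_i-x).\]
\end{lemma}
\begin{proof}
By Jensen's inequality, the first term is at most $x\log(\alpha\sigma_i/x)$, read as $0$ if $x=0$.
Likewise, the second is at most $x^*_i\log(g/\sigma_i)$.
Substituting $\sigma_i=x^*_ie^{w_i}$, the left side is at most
\[(x-x^*_i)w_i+(x-x^*_i)\log\alpha+x^*_i\log\frac{\alpha g}{x^*_i}+x^*_i-x.\]
The first summand equals $(x-\lambda_i)w_i$, since $w_i=0$ or $x^*_i=\lambda_i$.
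The second is at most $0$, since $\alpha=1$ or $x=\lambda_i\ge x_i^*$.
The third is at most $\alpha g-x^*_i$.
\end{proof}

We use the lemma together with the following observation.
For every $\varepsilon>0$ there is $C>0$ such that, for all $i$, $j$, $b\in[0,1)$ and $x\in[0,1]$,
\begin{equation}\label{eq:coercive}
|a(b)-a^*_j|\le\frac{\varepsilon}{m+n}+Cc_j(b-b^*_j)\log\frac{a^*_j}{a(b)},\qquad |x-x^*_i|\le\frac{\varepsilon}{m+n}+C\psi_i(x).
\end{equation}
Indeed, the factors multiplying $C$ are nonnegative, and they are bounded away from $0$ outside any neighborhood of $b^*_j$ and $x^*_i$, respectively.

\subsection{Frozen Strategies}

Learners may treat the servers of a pool differently, so the fluid model must keep track of how often each server is chosen.
If queue $i$ uses the distribution $p_i$, a server $s$ in pool $j$ has \emph{type} $\theta=(j,z)$, where $z_i=Kp_i(s)$.
Write $|z|=\sum_iz_i$, and write $c=c_j$ for the rate of the type.

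A \emph{profile} is a measure $\nu$ on $[m]\times[0,\infty)^n$ such that each pool has mass $1$, $\int z_i\,d\nu\le1$, and $z_i=0$ on the pools outside $N(i)$.
By Markov's inequality, $\nu(|z|>L)\le n/L$.

A \emph{fluid solution} for $\nu$ consists of measurable activities $\alpha_i(t)\in[0,1]$, queue lengths $Q_i(t)\ge0$, and tails
\[1=F_0\ge F_1(t,\theta)\ge\dots\ge F_k(t,\theta)\ge F_{k+1}=0.\]
Here $F_l$ is the fraction of servers of type $\theta$ holding at least $l$ packets.
Put $r=\sum_i\alpha_iz_i$, $a=1-F_k$ and $\bar a_i=\int z_ia\,d\nu$.
We require $Q_i$ and $F_l$ to be absolutely continuous in $t$, and almost everywhere
\begin{equation}\label{eq:fluid}
F_l'=r(F_{l-1}-F_l)-c(F_l-F_{l+1}),\qquad Q_i'=\lambda_i-\alpha_i\bar a_i,\qquad Q_i>0\Rightarrow\alpha_i=1,
\end{equation}
for $1\le l\le k$.
On a time interval, let $O_j=\int_{\text{pool }j}a\,d\nu$, $P_i=\int\alpha_i\bar a_i\,dt$ and $G_i=\int\alpha_i\sum_jq_{ij}O_j\,dt$.
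Define $\Err$ and $S$ as before, with integrals in place of sums over time.

Constant activities $\hat\alpha\in(0,1]^n$ determine a \emph{stationary state}, whose quantities we mark with hats.
Its tails $\hat F$ are those of the stationary birth--death chain, so that $\hat a=A(\hat r/c)$ and $\hat b:=\hat F_1=\hat r\hat a/c$.
Put $\hat s_i=\int z_i\hat a\,d\nu$, $\hat x_i=\hat\alpha_i\hat s_i$ and $\hat g_i=\sum_jq_{ij}\hat O_j$.
The state is \emph{balanced} if $\hat\alpha_i=1$ or $\hat x_i=\lambda_i$ for every $i$.

\begin{lemma}\label{lem:static}
With $\varepsilon$ and $C$ as in \eqref{eq:coercive}, every balanced stationary state satisfies
\[\sum_j|\hat O_j-a^*_j|+\sum_i|\hat x_i-x^*_i|\le\varepsilon+C\sum_i\big(\hat\alpha_i\hat g_i-\hat x_i-w_i(\lambda_i-\hat x_i)\big).\]
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:entropy} with the types as options, $dp=z_i\,d\nu$, and $dq=q_{ij}\,d\nu$ on pool $j$.
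All integrals are finite, since $\log(1/\hat a)\le\hat r/c$.
Now sum over $i$, using $\sum_i\hat\alpha_iz_i\hat a=c\hat b$ and $\sum_ix^*_iq_{ij}=c_jb^*_j$.
The left sides add up to
\[\sum_j\int_{\text{pool }j}c_j(\hat b-b^*_j)\log\frac{a^*_j}{a_k(\hat b)}\,d\nu+\sum_i\psi_i(\hat x_i).\]
The claim follows from \eqref{eq:coercive}.
\end{proof}

We next show that a fluid solution stays close to a balanced state, provided that each queue starts either very short or very long.

\begin{lemma}\label{lem:relax}
For every $\varepsilon'>0$ there are $\delta\in(0,1)$ and $h_0$, independent of the profile, with the following property.
Consider a fluid solution on $[0,h]$, with $h\ge h_0$, in which no $Q_i(0)$ lies in $(\delta h,h)$.
Then some balanced stationary state satisfies, for all $i$,
\[\int_0^h\sum_j|O_j-\hat O_j|\,dt\le\varepsilon'h,\qquad|P_i-\hat x_ih|\le\varepsilon'h,\qquad G_i\ge(\hat\alpha_i\hat g_i-\varepsilon')h.\]
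\end{lemma}
\begin{proof}
Call queue $i$ \emph{long} if $Q_i(0)\ge h$.
A long queue stays positive, so it has $\alpha_i=1$ throughout.
Consider the map that sends $\hat\alpha\in[0,1]^n$ to the vector with entries $1$ for long queues and $\min(1,\lambda_i/\hat s_i)$ for the others.
It is monotone because $A$ is decreasing, so it has a fixed point by Tarski's theorem.
The fixed point has $\hat\alpha_i\ge\lambda_i$ and is balanced.

Let $\hat Q_i(t)=\hat Q_i(0)+(\lambda_i-\hat x_i)t$, where $\hat Q_i(0)=Q_i(0)$ for long queues and $\hat Q_i(0)=0$ otherwise.
Then $(\hat\alpha,\hat Q,\hat F)$ is also a fluid solution.
We show that a weighted distance between the two solutions decreases.

\emph{Servers.}
Let $D_l=F_l-\hat F_l$, so that $D_0=D_{k+1}=0$.
Subtracting the two equations gives
\[|D_l|'\le\hat r\big(|D_{l-1}|-|D_l|\big)-c\big(|D_l|-|D_{l+1}|\big)+|r-\hat r|(F_{l-1}-F_l).\]
For each type put $\tau=c/(c+\hat r)$.
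Choose weights $0=\omega_0<\omega_1<\dots<\omega_{k+1}=1$ whose increments $\omega_l-\omega_{l-1}$ are proportional to $\tau^{l-1}$.
Then, for $1\le l\le k$,
\[\hat r(\omega_{l+1}-\omega_l)-c(\omega_l-\omega_{l-1})=-c\tau(\omega_l-\omega_{l-1})\le-\kappa,\qquad\text{where }\kappa=\frac{c\tau^k}{k+1}.\]
Multiplying the inequalities for $|D_l|'$ by $\omega_l$ and summing, we obtain
\begin{equation}\label{eq:servers}
\sum_{l=1}^k\omega_l|D_l|'\le-\kappa|D_k|-\hat r|D_k|+|r-\hat r|\,a.
\end{equation}

\emph{Queues.}
We have $(Q_i-\hat Q_i)'=-(\alpha_i-\hat\alpha_i)\bar a_i+\hat\alpha_i\int z_iD_k\,d\nu$.
If $Q_i>\hat Q_i$ then $\alpha_i=1\ge\hat\alpha_i$, and if $Q_i<\hat Q_i$ then $\hat\alpha_i=1\ge\alpha_i$.
At almost every time with $Q_i=\hat Q_i$, the derivative is $0$, so its two terms cancel.
In all three cases,
\begin{equation}\label{eq:queues}
|Q_i-\hat Q_i|'\le-|\alpha_i-\hat\alpha_i|\,\bar a_i+\hat\alpha_i\int z_i|D_k|\,d\nu.
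\end{equation}

\emph{Contraction.}
Let $V=\sum_i|Q_i-\hat Q_i|+\int\sum_l\omega_l|D_l|\,d\nu$.
Integrate \eqref{eq:servers} against $\nu$ and add \eqref{eq:queues} for all $i$.
The terms $\hat r|D_k|$ cancel, and $\int|r-\hat r|a\,d\nu\le\sum_i|\alpha_i-\hat\alpha_i|\bar a_i$.
Hence
\[V'\le-\int\kappa\,|a-\hat a|\,d\nu,\qquad V(0)\le\zeta h,\qquad\text{where }\zeta=n\delta+km/h_0.\]

\emph{Estimates.}
Fix $L$.
On the types with $|z|\le L$ we have $\kappa\ge\kappa_L$, for a constant $\kappa_L>0$ that does not depend on the profile.
Therefore
\[\int_0^h\sum_j|O_j-\hat O_j|\,dt\le(\zeta/\kappa_L+n/L)h,\qquad|P_i-\hat x_ih|\le2\zeta h.\]
It remains to bound $N_i=\int_0^h\alpha_i\,dt$ from below.
Summing \eqref{eq:fluid} over $l$ shows that $\int_0^hra\,dt\le k+ch$ for every type.
Splitting $P_i$ at $|z|=L$ thus gives
\[P_i\le N_i\hat s_i+L\zeta h/\kappa_L+(n/L)(k+h\max_jc_j).\]
So $(\hat\alpha_ih-N_i)\hat s_i\le\xi h$, where $\xi=2\zeta+L\zeta/\kappa_L+(n/L)(k/h_0+\max_jc_j)$.

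If $\hat s_i\ge\lambda_i/2$, this gives $N_i\ge(\hat\alpha_i-2\xi/\lambda_i)h$.
Otherwise $\hat Q_i(t)\ge\lambda_it/2$.
Then $Q_i(t)>0$ for $t>2\zeta h/\lambda_i$, so $N_i\ge(1-2\zeta/\lambda_i)h$.
Finally, $G_i\ge N_i\hat g_i-\int_0^h\sum_j|O_j-\hat O_j|\,dt$.
Choosing $L$ large, and then $\delta$ small and $h_0$ large, makes all the errors at most $\varepsilon'h$.
\end{proof}

\begin{lemma}\label{lem:fluid}
For every $\varepsilon>0$ there are $C>0$ and an integer $H$ such that every fluid solution on $[0,H]$ has $\Err-CS\le\varepsilon H$.
\end{lemma}
\begin{proof}
Take $C$ from Lemma~\ref{lem:static} for $\varepsilon/3$.
If $\varepsilon'$ is small enough, then $\Err-CS\le2\varepsilon h/3$ on every interval to which Lemma~\ref{lem:relax} applies.
Let $h_l=h_0\delta^{-l}$ for $0\le l\le n$.
The $n+1$ ranges $(\delta h_l,h_l)$ are disjoint, so at any time one of them contains no queue length.
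We can therefore cut $[0,H]$ from left to right into intervals to which Lemma~\ref{lem:relax} applies, leaving a remainder shorter than $h_n$.
Over consecutive intervals, $\Err$ is subadditive and $S$ is additive.
The remainder contributes at most a constant times $h_n$, which is below $\varepsilon H/3$ for large $H$.
\end{proof}

We now return to the stochastic system.

\begin{lemma}\label{lem:window}
For every $\varepsilon>0$ there are $C$, $H$ and $K_0$ such that the following holds for $K\ge K_0$ and $W=HK$.
For every initial state, frozen strategies and priority rule, a window of $W$ steps satisfies $\E(\Err-CS)\le\varepsilon W$.
\end{lemma}
\begin{proof}
Take $C$ and $H$ from Lemma~\ref{lem:fluid} for $\varepsilon/2$.
Suppose the claim fails along a sequence of systems with $K\to\infty$.
We may assume that every queue starts with at most $W$ packets, since such a queue already sends in every step if it starts with $W$.

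Measure time in units of $K$ steps, and let $\alpha^K_i(t)$ indicate that queue $i$ sends at time $t$.
Let $F^K_l(t)$ be the measure with mass $1/K$ at the type of each server holding at least $l$ packets.
Write $F[\varphi]$ for $\int\varphi\,dF$.
The measures $F^K_0$ are profiles and are tight, so along a subsequence they converge weakly to a profile $\nu$.

Let $\varphi$ be continuous with compact support.
Condition on the history and on the arrivals in a step, and consider a server whose type lies in this support.
It receives a packet with probability $\sum_i\alpha^K_iz_i/K+O(K^{-2})$, and its service coin succeeds with probability $c/K$.
Two packets, or a packet together with a successful coin, occur with probability $O(K^{-2})$.
It follows that
\begin{align}
F^K_l(t)[\varphi]-F^K_l(0)[\varphi]&=\int_0^t\Big(\sum_i\alpha^K_i(F^K_{l-1}-F^K_l)[z_i\varphi]-(F^K_l-F^K_{l+1})[c\varphi]\Big)+o(1),\label{eq:pre1}\\
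P^K_i(t)[\varphi]&=\int_0^t\alpha^K_i(F^K_0-F^K_k)[z_i\varphi]+o(1).\label{eq:pre2}
\end{align}
Here $P^K_i(t)[\varphi]$ counts the packets accepted from queue $i$ by time $t$, each with weight $\varphi(\theta)/K$, where $\theta$ is the type of its server.
Each error is $O(1/K)$ plus a martingale with $HK$ increments of variance $O(K^{-2})$.
By Doob's inequality, it tends to $0$ in probability, uniformly in $t$.

In the same sense, the arrivals at queue $i$, divided by $K$, tend to $\lambda_it$.
There are at most $nK/L$ servers with $|z|>L$, and each accepts at most $k$ packets more than its number of successful coins.
So the packets they accept, divided by $K$, number at most
\begin{equation}\label{eq:heavy}
(n/L)(k+H\max_jc_j)+o(1).
\end{equation}

Place all the systems on one probability space.
Pass to a subsequence along which these errors vanish almost surely, for all integers $L$ and a countable dense family of $\varphi$.
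Fix such a sample point and any subsequence.
By \eqref{eq:pre1} and Arzel\`a--Ascoli, along a further subsequence the functions $F^K_l(\cdot)[\varphi]$ and the queue lengths divided by $K$ converge uniformly, and each $\alpha^K_i$ converges weak-$*$ to some $\alpha_i$.

The limit measures $F_l(t)$ are dominated by $\nu$, so they have densities $F_l(t,\theta)$.
Passing to the limit in \eqref{eq:pre1} and using Fubini's theorem, we may choose these densities to satisfy the first equation in \eqref{eq:fluid}.
The second equation follows from \eqref{eq:pre2} and \eqref{eq:heavy} by letting $\varphi\uparrow1$.
If the limit has $Q_i(t)>0$, then $\alpha^K_i=1$ near $t$ for large $K$, which gives the third condition.
So the limit is a fluid solution.

By tightness, the open fractions $O_j$ converge uniformly.
Hence $(\Err-CS)/K$ converges to its fluid value, which is at most $\varepsilon H/2$.
We conclude that $\limsup(\Err-CS)/W\le\varepsilon/2$ almost surely.
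These variables are uniformly bounded, so the same bound holds for their expectations, a contradiction.
\end{proof}

\subsection{Convergence and Stability}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to prove (a) with $2\varepsilon$ in place of $\varepsilon$.
We may assume that $4\varepsilon<|\sigma_i-\lambda_i|$ whenever $\sigma_i\ne\lambda_i$.
Take $C$, $H$ and $K_0$ from Lemma~\ref{lem:window}.
Consider a period whose length $T$ is a large multiple of $W=HK$, and on which the learners' bounds hold.
All expectations are conditional on the history before it.

By Lemmas~\ref{lem:window} and~\ref{lem:freeze}, applied to each window,
\[\E(\Err-CS)\le\varepsilon T+C_K\,\eta T,\]
where $C_K$ depends on $K$ but not on $\eta$ or $T$.
Compare queue $i$ with the distribution that gives probability $q_{ij}/K$ to each server of pool $j$.
A packet sent to an open server is accepted unless another queue sends there, and the servers chosen by other queues have total probability at most $n/K$.
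Hence
\begin{equation}\label{eq:regret}
\E(G_i-P_i)\le(\eta+n/K)T.
\end{equation}
The change $\Delta\Phi$ over the period satisfies $\E\Delta\Phi=\sum_iw_i(\lambda_iT-\E P_i)$.
So $\E S\le n(\eta+n/K)T-\E\Delta\Phi$.
Enlarge $K_0$, and then choose $\eta$ given $K$, so that $\eta+n/K\le\varepsilon$ and $Cn(\eta+n/K)+C_K\eta\le\varepsilon$.
We obtain
\begin{equation}\label{eq:key}
\E(\Err)+C\,\E\Delta\Phi\le2\varepsilon T.
\end{equation}

For the first $T$ steps we have $\Delta\Phi\ge0$, which proves (a).
Rounding $T$ to a multiple of $W$ changes $\Err$ by $O(W)$.
If $\lambda_i>\sigma_i$, then $\E Q_i(T)=\lambda_iT-\E P_i\ge(\lambda_i-\sigma_i-2\varepsilon)T-O(W)$, which proves (b).

For (c), assume that some $w_i$ is positive, and split time into periods of one fixed length $T$ as above.
If a period starts with $\Phi\ge T\sum_iw_i$, then some queue $i$ with $\lambda_i<\sigma_i$ has at least $T$ packets, and so it sends in every step.
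Since $q_i$ is supported on routes with $a^*_R=\sigma_i$, and $x^*_i=\lambda_i$, we have
\[G_i-P_i\ge(\sigma_i-\lambda_i)T-\Err.\]
By \eqref{eq:regret}, this gives $\E(\Err)\ge3\varepsilon T$.
By \eqref{eq:key}, it follows that $\E\Delta\Phi\le-\varepsilon T/C$.
The change in $\Phi$ within a period is bounded, so Theorem~\ref{thm:PR} bounds $\E\Phi$ at all times.
Every queue with $w_i>0$ is therefore stable.
\end{proof}

\subsection{The Overprovisioning Factor}

The equilibrium balances the load across the pools, so the worst topology is a single pool.

\begin{corollary}\label{cor:factor}
Let $\lambda_{\max}\in(0,1)$ and $\Gamma_k=1/a_k(\lambda_{\max})$.
Every network with arrival rates at most $\lambda_{\max}$ and overprovisioning factor $\Gamma_k$ has $\lambda_i<\sigma_i$ for all $i$.
Hence, for large $K$ and small $\eta$, uniformly $\eta$-gradual learners keep all queues stable.
For every $\Gamma<\Gamma_k$, some such network with factor $\Gamma$ has a queue that grows linearly under all these learners.
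Moreover, $\Gamma_1=1/(1-\lambda_{\max})$ and $\Gamma_k=1+(1-\lambda_{\max})\lambda_{\max}^k(1+o(1))$ as $k\to\infty$.
\end{corollary}
\begin{proof}
Let $b=a_k(\lambda_{\max})$, so that $a_k(b)=\lambda_{\max}$.
Let $J$ be the set of pools with the largest equilibrium busy fraction $b_{\max}$, and let $I$ be the set of queues that send flow to $J$.
A queue uses only its least busy pools, so $N(I)\subseteq J$.
Then
\[b_{\max}\sum_{j\in J}c_j\le\sum_{i\in I}\lambda_i<b\sum_{j\in J}c_j.\]
Thus every pool has $a^*_j>\lambda_{\max}$.

Conversely, take one queue of rate $\lambda_{\max}$ and one pool of capacity $c_1\in(\Gamma\lambda_{\max},\Gamma_k\lambda_{\max})$.
Throughput $\lambda_{\max}$ would require a busy fraction above $b$, and hence an acceptance probability below $\lambda_{\max}$.
So $\sigma_1<\lambda_{\max}$, and Theorem~\ref{thm:main}(b) applies.

For the asymptotics, $A(r)\to1/r$ for each $r>1$ as $k\to\infty$.
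So the solution $r$ of $A(r)=\lambda_{\max}$ tends to $1/\lambda_{\max}$, and $1-b\le r^{-k}$ is exponentially small.
Hence $b^k\to1$, and \eqref{eq:conj} gives $1-b=(1-\lambda_{\max})\lambda_{\max}^k(1+o(1))$.
\end{proof}

\begin{remark}
When every queue can use every pool, all the $\sigma_i$ equal the solution $\sigma$ of $\sum_i\min(\lambda_i,\sigma)=a_k(\sigma)\sum_jc_j$.
For $k=1$, the sufficient condition of \citet{PT} is thus the exact threshold for gradual learners in every such network, at large granularity.
\end{remark}

We next show that a regret bound alone does not suffice on general topologies.
A learner can gain negative regret by cycling through its servers, and then spend this gain on crowding out another queue.

\begin{theorem}\label{thm:lower}
Let $k=1$, let $c\ge4$ be an integer, and let $n=256c^2$.
There is a network with $n+1$ queues of rate $1/2$ in which every set of queues can reach at least $2c=\sqrt n/8$ times its arrival rate in capacity, and which has the following property.
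For every $K\ge n$, with uniformly random priority, there are strategies with expected regret $O(1)$ on every period under which some queue grows linearly.
\end{theorem}
\begin{proof}
The pools $0,\dots,n$ have capacity $c$, and $N(i)=\{0,i\}$ for $0\le i\le n$.
Queue $0$ chooses uniformly in pool $0$.
Each queue $i\ge1$ chooses uniformly in pool $0$ with probability $\beta=1/(16c)$, and otherwise takes the next server of pool $i$ in round-robin order.
Fix a period of length $T$ and the history before it.
The constants below may depend on $K$.

In every step, fresh arrivals alone send a packet to a given server of pool $0$ with probability at least $1-(1-\beta/2K)^n\ge4c/K$.
The server completes at most $cT/K$ packets in expectation, so it is open for at most $T/4+O(1)$ steps in expectation.
Queue $0$ therefore has throughput at most $1/4$, and it grows linearly.
After $O(1)$ steps in expectation, all servers of pool $0$ are full at once.
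From then on the process is symmetric in these servers, so queue $0$ has expected regret $O(1)$.

Now let $i\ge1$, and let $Y\ge T/2$ be the expected number of steps in which queue $i$ sends.
Its visits to a given server of pool $i$ are at least $K$ steps apart, and $K$ service coins all fail with probability at most $e^{-c}$.
Its expected number of rejections is thus at most
\[(\beta+e^{-c})Y+O(1)\le\frac{3Y}{16c}+O(1).\]
In particular it clears at least $T/4-O(1)$ packets, so its regret against pool $0$ is $O(1)$.

Finally, fix a server of pool $i$.
It is visited $(1-\beta)Y/K\pm O(1)$ times in expectation.
In the $K$ steps after a visit, the expected number of steps in which it is still full and a packet arrives at queue $i$ is at least $\frac12\sum_{l=1}^K(1-c/K)^l\ge K/(4c)$.
In hindsight, this server would therefore reject at least $(1-\beta)Y/(4c)-O(1)\ge3Y/(16c)-O(1)$ packets.
So the regret against it is $O(1)$ as well.
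\end{proof}

\section{Routes and Queries}\label{sec:routes}

We now let each queue choose among routes, which are arbitrary nonempty sets of pools, such as the links along paths from a source to a destination.
Servers have single-packet buffers.
A packet sent on route $R$ queries $d\ge1$ independent, uniformly random servers in each pool of $R$.
If it finds an empty server in every one of these pools, it is accepted and reserves one such server in each.
Otherwise it stays in its queue.
Each reserved server is released when its own service coin succeeds.
Packets sent in the same step are handled in any order.

The learner's actions are the routes, and its utility is again acceptance.
If $b_j(t)$ is the fraction of full servers in pool $j$, we put $O_j(t)=1-b_j(t)^d$.
The equilibrium is defined by the curve $a(b)=1-b^d$.

\begin{theorem}\label{thm:routes}
In this model, Theorem~\ref{thm:main} holds with ``$\eta$-gradual'' replaced by ``of regret rate $\eta$'', and $\eta$ can be chosen independently of $K$.
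In particular, it applies to all no-regret learners.
\end{theorem}
\begin{proof}
We show that Lemma~\ref{lem:window} holds for arbitrary strategies, with no freezing.
Condition on the history, the arrivals and the chosen routes.
Two packets query a common server with probability $O(1/K)$.
So a packet on route $R$ is accepted with probability $\prod_{j\in R}O_j+O(1/K)$, and pool $j$ releases $c_jb_j+O(1/K)$ servers in expectation.

We apply the martingale and compactness argument of Lemma~\ref{lem:window} to the finitely many processes $b_j$ and $Q_i/K$.
Let $y_{iR}(t)$ be the weak-$*$ limit of the indicator that queue $i$ sends on $R$.
Put $\alpha_i=\sum_Ry_{iR}$, $a_R=\prod_{j\in R}a(b_j)$ and $x_i=\sum_Ry_{iR}a_R$.
Every limit satisfies
\[b_j'=\sum_{i,R\ni j}y_{iR}a_R-c_jb_j,\qquad Q_i'=\lambda_i-x_i,\qquad Q_i>0\Rightarrow\alpha_i=1.\]
Since $b_j'\le na(b_j)-c_jb_j$, we have $b_j<1$ for $t>0$.
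At almost every time, either $Q_i>0$ or $Q_i'=0$, so $\alpha_i=1$ or $x_i=\lambda_i$.

Apply Lemma~\ref{lem:entropy} at each such time, with the routes as options, $p=y_{i\cdot}/\alpha_i$, $q=q_{i\cdot}$ and $g_i=\sum_Rq_{iR}a_R$.
The logarithm $\log(a^*_R/a_R)$ is a sum over the pools of $R$.
Summing over the queues therefore gives
\[\sum_j\big(b_j'+c_j(b_j-b^*_j)\big)\log\frac{a^*_j}{a(b_j)}+\sum_i\psi_i(x_i)\le\sum_i\big(\alpha_ig_i-x_i-w_i(\lambda_i-x_i)\big).\]
Over $[0,H]$, the right side integrates to $S$.
The terms containing $b_j'$ are exact derivatives, and their integrals total at most $C_0=\sum_j\int_0^1|\log(a^*_j/a(v))|\,dv<\infty$ in absolute value.
Using \eqref{eq:coercive} for $\varepsilon/4$, we get $\Err\le\varepsilon H/4+C(S+C_0)$.
For large $H$ this is the bound $\Err-CS\le\varepsilon H/2$, which yields Lemma~\ref{lem:window} as before.

The rest is the proof of Theorem~\ref{thm:main}, with $C_K=0$ and with $O(1/K)$ in place of $n/K$ in \eqref{eq:regret}.
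The lower bound on $G_i$ in part (c) uses $\prod_{j\in R}O_j\ge a^*_R-\sum_j|O_j-a^*_j|$.
\end{proof}

\begin{corollary}\label{cor:routes}
Suppose that all arrival rates are at most $\lambda_{\max}$, that all learners are uniformly no-regret, and that $K$ is large.
If every route is a single pool, the tight overprovisioning factor is $(1-\lambda_{\max})^{-1/d}$.
If routes have at most $\ell$ pools, all queues are stable whenever the arrival rates can be routed with load at most $c_j/\Gamma$ on each pool $j$, where
\[\Gamma^d>\frac{2\ell}{1-\lambda_{\max}}\cdot\frac{\sum_jc_j}{\min_jc_j}.\]
\end{corollary}
\begin{proof}
For single pools, repeat the proof of Corollary~\ref{cor:factor} with $b=(1-\lambda_{\max})^{1/d}$.
For general routes, scale the given routing down to the throughputs $x^*_i$, and compare its value of $\Psi$ with that of the equilibrium.
The entropy terms agree.
We have $v^d\le-\log(1-v^d)$ for all $v\in[0,1)$, and $-\log(1-v^d)\le2v^d$ for $v\le1/\Gamma$.
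By Lemma~\ref{lem:eq}, the largest equilibrium busy fraction satisfies
\[(\Gamma b_{\max})^{d+1}\le2\sum_jc_j\big/\min_jc_j.\]
The right side is at least $1$, so it also bounds $(\Gamma b_{\max})^d$.
Hence $\sigma_i\ge1-\ell b_{\max}^d>\lambda_{\max}$ for all $i$.
\end{proof}

A factor of $1+\varepsilon$ over the multicommodity flow capacity thus suffices once $d$ exceeds $1/\log(1+\varepsilon)$ times the logarithm of the right side in Corollary~\ref{cor:routes}.

\section{Conclusion}

We showed that, in systems with many slow servers, the long-run outcome of selfish learning is given by a convex program, although rejected packets and occupied buffers link the rounds.
The program determines which queues are stable on any bipartite topology, and it shows that the extra capacity needed by algorithms like EXP3 vanishes exponentially with the buffer size.
For routes and queries, spreading packets at random within each pool removes the need for gradual learning.

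Several questions remain open.
Our compactness argument gives no explicit bound on the granularity.
With a few fast servers, a queue's retries are correlated with the states of individual servers, and the equilibrium may be different.
We also make no stability claim at the threshold $\lambda_i=\sigma_i$.
Finally, our routes reserve all their servers at once and use single-packet buffers.
Extending the characterization to larger buffers on routes, or to packets that advance one hop at a time, will need a replacement for the contraction in Lemma~\ref{lem:relax}.

\end{document}
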